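\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\dl{\delta}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\hatH{\hat{\cH}}
\newcommand\ad{\mathrm{ad}}
\newcommand\ch{\mathrm{char}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fm{\mathfrak{m}}
\newcommand\rg{\mathrm{rig}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\setlist[enumerate,1]{label={\upshape\arabic*.}}

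\title{All quotients of the Highwater algebra and its cover,\\ and the isomorphisms between them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apart from some families of small dimension, the symmetric $2$-generated primitive axial algebras of Monster type are the quotients of the Highwater algebra $\cH$ and, in characteristic $5$, of its cover $\hatH$. Franchi, Mainardis and M\textsuperscript{c}Inroy classified the ideals of $\hatH$ which have infinite codimension, and those which are minimal for their axial codimension.

We remove the minimality hypothesis. Over any field of characteristic not $2$ or $3$, we list every ideal of $\cH$ and $\hatH$ exactly once, with its codimension and all inclusions. We then decide when two quotients are isomorphic, both as algebras and as axial algebras. In particular, over an algebraically closed field, the quotients of a given finite dimension fall into finitely many isomorphism classes of algebras. Our method also produces infinite-dimensional baric algebras of Monster type $(2,\frac12)$ needing any given number $n\geq 2$ of generators, which answers a question of Shpectorov.
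\end{abstract}

\section{Introduction}

Axial algebras were introduced by Hall, Rehren and Shpectorov \cite{HRS} to capture the way in which the Griess algebra is controlled by certain idempotents, called axes. The closest relatives of the Griess algebra are the axial algebras of Monster type, and their study starts from the algebras generated by two axes. Such an algebra is \emph{symmetric} if some automorphism interchanges the two generators.

The symmetric algebras were determined by Yabe \cite{yabe} and, in characteristic $5$, by Franchi and Mainardis \cite{FM}. Each one either belongs to an explicit list of algebras of dimension at most $8$, or is a quotient of the infinite-dimensional Highwater algebra $\cH$ of \cite{FMS, yabe}, or, in characteristic $5$, of a cover $\hatH$ of $\cH$. To turn this into a list without repetitions, one needs all the ideals of these two algebras and all the isomorphisms between their quotients.

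Franchi, Mainardis and M\textsuperscript{c}Inroy \cite{FMM} extended the definition of $\hatH$ to other characteristics. As in their work, our field $\FF$ always has characteristic different from $2$ and $3$. The algebra $\hatH$ is generated by axes $a_i$, $i\in\Z$, and has an ideal $J$ with $\hatH/J\cong\cH$. The \emph{axial codimension} of an ideal $I$ is the dimension of the span of the images of the $a_i$ in $\hatH/I$. We say that a monic polynomial $m\in\FF[t]$ is of \emph{ideal type} if $m(1)=0$ and $t^{\deg m}m(t^{-1})=\pm m$. Besides listing the ideals contained in $J$, they proved the following.

\begin{theorem}\textup{\cite[Theorem 1.7]{FMM}}\label{old}
The map $\sum\al_it^i\mapsto\left(\sum\al_ia_i\right)$ is a bijection from the polynomials of ideal type and degree $D$ to the ideals of $\hatH$ which are minimal among those of axial codimension $D$.
\end{theorem}

The non-minimal ideals are not classified in \cite{FMM}; see the start of Section~9 there. They cannot be ignored, since the algebras $\widehat S(2)^\circ$, $\mathrm{IY}_5(2,\frac12)$ and, in characteristic $5$, $6\mathrm{A}(2,\frac12)$ all come from such ideals. More recently, M\textsuperscript{c}Inroy and Mir \cite{MM} found the ideals of the twelve finite-dimensional families and the axial isomorphisms between these families. For $\cH$ and $\hatH$, they refer to \cite{FMM}. Here we solve both problems for $\cH$ and $\hatH$.

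Our answer is phrased in the ring $R:=\FF[t,t^{-1}]$, with the involution $\bar t=t^{-1}$ and the $\Z_3$-grading by exponents. Put $Q:=2-t^3-t^{-3}$. We write $f(\xi)$ for evaluation at $t=\xi$ and $d[\rho]$ for evaluation at $Q=\rho$. For a monic polynomial $d\in\FF[Q]$, set
\[
e=e_d:=\begin{cases} d/(t^3+1) & \text{if } d[4]=0,\\ d&\text{otherwise.}\end{cases}
\]
Let $\nu(m)$ be the multiplicity of $1$ as a root of $m$, and let $o(m)$ be the number of elements of $\{1,-1\}$ which have odd multiplicity in $m$. Divisibility is understood in $R$.

\begin{definition}\label{admissible}
Let $m$ be of ideal type, $\kappa$ be one of the symbols $\circ,u,v$, and $d\in\FF[Q]$ be monic. The triple $(m,\kappa,d)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item If $\kappa\neq\circ$, then $\nu(m)$ is odd and at least $3$.
\item If $\ch(\FF)\neq5$ and $d\neq1$, then $(t^3-1)e\mid m$, and moreover $(t-1)(t^3-1)e\mid m$ when $\kappa\neq\circ$.
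\item If $\ch(\FF)=5$, then $(t-1)e\mid m$, and moreover $(t-1)^2e\mid m$ when $\kappa=v$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
There is a bijection $(m,\kappa,d)\mapsto I(m,\kappa,d)$ from the admissible triples to the proper ideals of $\hatH$ which are not contained in $J$. We have
\[
\dim\hatH/I(m,\kappa,d)=\tfrac12\big(3\deg m+o(m)\big)+2\deg_Qd-\begin{cases}1&\text{if }\kappa=\circ,\\2&\text{otherwise.}\end{cases}
\]
The non-zero proper ideals of $\cH$ correspond to the triples with $d=1$.
\end{theorem}

Theorem \ref{idealscover} gives a closed formula for $I(m,\kappa,d)$ and describes the inclusions between these ideals. Note that each polynomial of ideal type accounts for either one or three ideals of $\cH$.

Different ideals often have isomorphic quotients, because most roots of $m$ can be moved. Given an admissible triple, we call the following elements of $\overline{\FF}$ \emph{rigid}:
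\begin{itemize}
\item $1$ and $-1$;
\item the roots of $t^2-t+1$, if $d[4]=0$;
\item the roots of $t^2+t+1$, if $d[0]=0$, or if $d\neq1$ and $\ch(\FF)\neq5$.
\end{itemize}
Factorise $m=m_\rg\, g$ into monic polynomials, where all roots of $m_\rg$ are rigid and no root of $g$ is. Similarly, write $d=d_\rg\, b$, where $d_\rg=Q^i(Q-4)^j$ and $b$ is prime to $Q(Q-4)$. Admissibility gives $b\mid g$, so the $\Z_3$-graded algebra $R/bR$ is a quotient of $R/gR$.

\begin{theorem}\label{iso}
The algebras $\hatH/I(m,\kappa,d)$ and $\hatH/I(m',\kappa',d')$ are isomorphic if and only if
\begin{enumerate}
\item $(m_\rg,\kappa,d_\rg)=(m'_\rg,\kappa',d'_\rg)$, and
\item there is an $\FF$-algebra isomorphism $R/gR\to R/g'R$ which commutes with the involution and induces a graded isomorphism $R/bR\to R/b'R$.
\end{enumerate}
Distinct ideals contained in $J$ have non-isomorphic quotients.
\end{theorem}

Over an algebraically closed field, the second condition depends only on multiplicities of roots (Proposition \ref{closed}). This has the following consequence.

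\begin{corollary}\label{count}
Let $\FF$ be algebraically closed. For each $n\in\N$, there are only finitely many isomorphism classes of $n$-dimensional quotients of $\hatH$. For $\cH$, their number is the coefficient of $x^n$ in
\[
\frac{x(1+x+2x^2)(1+x^2)}{(1-x^3)^2}\prod_{j\geq1}\frac1{1-x^{3j}}=x+x^2+3x^3+4x^4+5x^5+9x^6+\cdots.
\]
\end{corollary}

Isomorphisms which preserve the distinguished set of axes are much scarcer, and we find them in Proposition \ref{axial}.

Our main tool is a realisation of $\hatH$ by triples of polynomials. Modulo $J$, this is the split spin factor construction of M\textsuperscript{c}Inroy and Shpectorov \cite{MS}, carried out over a ring rather than a field. It still makes sense if $R$ is replaced by the group algebra of any abelian group, and we describe the ideals in that generality. It also answers the second question in \cite[Problem 5.26]{GS}, which is due to Shpectorov.

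\begin{theorem}\label{rank}
For every $n\geq2$, there is an infinite-dimensional baric primitive axial algebra of Monster type $(2,\frac12)$ which is generated by $n$ axes, cannot be generated by fewer than $n$ elements, and is not a sum of proper ideals.
\end{theorem}

We do not address the first question in that problem, which asks for all baric algebras of Monster type.

Section \ref{sec:background} collects the facts we need from the literature and Section \ref{sec:model} sets up the polynomial realisation. We find the ideals of $\cH$ in Section \ref{sec:H} and those of $\hatH$ in Section \ref{sec:cover}. Theorem \ref{iso} is proved in Section \ref{sec:iso}. Section \ref{sec:special} treats algebraically closed fields and axial isomorphisms, and Section \ref{sec:rank} contains the proof of Theorem \ref{rank}.

\section{Background}\label{sec:background}

Let $A$ be a commutative $\FF$-algebra. A \emph{primitive axis} is an idempotent $a\neq0$ such that $\ad_a\colon x\mapsto ax$ is diagonalisable, has $1$-eigenspace $\FF a$, and has eigenspaces which multiply according to a given fusion law. For \emph{Monster type $(2,\frac12)$}, the eigenvalues lie in $\{1,0,2,\frac12\}$ and the law is
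\[
0\star0=\{0\},\quad 0\star2=\{2\},\quad 2\star2=\{1,0\},\quad 0\star\tfrac12=2\star\tfrac12=\{\tfrac12\},\quad \tfrac12\star\tfrac12=\{1,0,2\}.
\]
Here $\mu\star\mu'$ lists the eigenspaces which may occur in the product of a $\mu$-eigenvector and a $\mu'$-eigenvector. A \emph{primitive axial algebra} is an algebra with a generating set of primitive axes. It is \emph{baric} if there is a homomorphism $\lm\colon A\to\FF$ sending each of these axes to $1$. Every ideal is the sum of its intersections with the eigenspaces of an axis, which gives the following standard fact (cf.\ \cite{KMS}).

\begin{lemma}\label{radical}
In a baric primitive axial algebra, every proper ideal lies in $\ker\lm$.
\end{lemma}
\begin{proof}
Let $a$ be a generating axis. Its eigenvectors for eigenvalues other than $1$ lie in $\ker\lm$, so the component of $x$ in $\FF a$ is $\lm(x)a$. Thus, if $\lm(x)\neq0$, the ideal $(x)$ contains all the generators.
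\end{proof}

We use the presentation of $\hatH$ in \cite[Definition 3.2 and Lemma 3.8]{FMM}. A basis consists of $a_i$ for $i\in\Z$, $s_j$ for $j\in\N$, and $z_{1,j},z_{2,j}$ for $j\in3\N$. The first index of $z_{r,j}$ is read modulo $3$, and $z_{0,j}:=-z_{1,j}-z_{2,j}$. We put $s_0:=0$, and $z_{r,j}:=0$ for $j\notin3\N$. For $k,l\in3\N$, the products are
\begin{align*}
a_ia_j&=\tfrac12(a_i+a_j)+s_{|i-j|}+z_{i,|i-j|},\\
a_is_j&=-\tfrac34a_i+\tfrac38(a_{i-j}+a_{i+j})+\tfrac32s_j-z_{i,j},\\
a_iz_{r,k}&=\tfrac32z_{r,k}+z_{-i-r,k},\\
s_is_j&=\tfrac38(2s_i+2s_j-s_{|i-j|}-s_{i+j}),\\
s_jz_{r,k}&=\tfrac38(2z_{r,j}+2z_{r,k}-z_{r,|j-k|}-z_{r,j+k}),\\
z_{r,k}z_{r',l}&=-\tfrac38(2z_{r'',k}+2z_{r'',l}-z_{r'',|k-l|}-z_{r'',k+l}),\qquad r'':=-r-r'.
\end{align*}
The $z_{r,j}$ span the ideal $J$, and $\cH=\hatH/J$. Let $\pi\colon\hatH\to\cH$ be the quotient map.

We need the following facts from \cite[Sections 3 and 4]{FMM}. Each $a_i$ is a primitive axis with eigenvalues $1,\frac52,0,2,\frac12$, and $a_0,a_1$ generate $\hatH$. The algebra is baric, with $\lm(s_j)=\lm(z_{r,j})=0$, and we put $N:=\ker\lm$. The group $D_\infty$ of maps $i\mapsto\pm i+l$ acts by automorphisms, through the first index of $a_i$ and $z_{i,j}$, and fixes each $s_j$. The reflection $\tau_i$ in $i$ is the \emph{Miyamoto involution} of $a_i$: it negates the $\frac12$-eigenspace and fixes the other eigenspaces pointwise.

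In particular, every ideal is invariant under each $\tau_i$. Writing $\theta_l$ for translation by $l$, every ideal is therefore invariant under $\theta_l$ for even $l$.

\section{A polynomial realisation of $\hatH$}\label{sec:model}

For a space $B$ with an involution, $B^+$ and $B^-$ denote the fixed and negated subspaces, and $T(f):=f+\bar f$. Put $c_j:=2-t^j-t^{-j}$ and $q:=c_1$. Then
\begin{equation}\label{cc}
c_ic_j=2c_i+2c_j-c_{i-j}-c_{i+j},\qquad R^+=\FF[q],\qquad Q=c_3=q(3-q)^2.
\end{equation}
We write $f=f_0+f_1+f_2$ for the decomposition of $f\in R$ by exponents modulo $3$. The degree zero subring is $R_0=\FF[t^{3},t^{-3}]$, and $R_0^+=\FF[Q]$.

Let $K:=\FF[t]/(t^2+t+1)$, which need not be a field, and let $\om$ be the image of $t$. Note that $1-\om$ is a unit. We extend the involution $\bar\om=\om^2$ to the polynomial ring $K[Q]$, fixing $Q$. For $f,f'\in R$, define
\[
\bt_r(f,f'):=T(f_r\overline{f'_r})\in\FF[Q],\qquad \bt:=\bt_0+\om\bt_1+\om^2\bt_2.
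\]
On $P:=R\oplus R^+\oplus K[Q]$, define a commutative $\FF[Q]$-bilinear product by
\begin{multline*}
(f,h,k)*(f',h',k'):=\\
\big(-fh'-f'h,\ \ hh'-\tfrac38T(f\overline{f'}),\ \ h_0k'+h'_0k-\overline{kk'}-\tfrac38\bt(f,f')\big).
\end{multline*}

\begin{proposition}\label{model}
Setting $a_i=(t^i,\frac12,-\om^i)$, $s_j=(0,\frac38c_j,0)$ and, for $j\in3\N$, $z_{r,j}=(0,0,\frac38\om^rc_j)$ identifies the vector space $\hatH$ with the $\FF[Q]$-submodule
\[
\{(f,h,k)\in P: f(1)=2h(1),\ k[0]=-f(\om)\}.
\]
We have $\lm(f,h,k)=f(1)$ and
\begin{equation}\label{product}
xy=\lm(x)y+\lm(y)x+x*y+(0,0,\dl(x,y)),
\end{equation}
where $\dl\colon\hatH\times\hatH\to K$ is a symmetric bilinear map. If $\ch(\FF)=5$, then $\dl=0$.
\end{proposition}
\begin{proof}
The $t^i$, the $c_j$ with $j\in\N$, and the $\om^rc_j$ with $r=1,2$ and $j\in3\N$, are bases of $R$, $qR^+$ and $QK[Q]$, respectively. This gives the identification and the formula for $\lm$.

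We check \eqref{product} on the basis. By \eqref{cc}, and since $(c_j)_0=2$ for $3\nmid j$, the last four products in Section \ref{sec:background} satisfy \eqref{product} with $\dl=0$. Next,
\[
s_j+a_i*s_j=\big(-\tfrac38t^ic_j,\ \tfrac9{16}c_j,\ -\tfrac38\om^i(c_j)_0\big).
\]
This equals $a_is_j$ if $3\mid j$, and equals $a_is_j-(0,0,\frac{15}8\om^i)$ otherwise. Finally, $\bt(t^i,t^j)$ is $\om^i(2-c_{i-j})$ if $3\mid i-j$, and is zero otherwise. So $a_i+a_j+a_i*a_j$, which is
\[
\big(\tfrac12(t^i+t^j),\ \tfrac12+\tfrac38c_{i-j},\ -\tfrac32(\om^i+\om^j)-\om^{-i-j}-\tfrac38\bt(t^i,t^j)\big),
\]
equals $a_ia_j$ if $3\nmid i-j$, and equals $a_ia_j-(0,0,\frac{15}4\om^i)$ otherwise.
\end{proof}

In these coordinates, $J=0\oplus0\oplus QK[Q]$, the map $\pi$ forgets the last entry, and $(f,h,k)^{\theta_l}=(t^lf,h,\om^lk)$. For $x=(f,h,k)\in P$, put
\begin{equation}\label{Di}
D_ix:=a_i*x+\tfrac12x=\big(-t^ih,\ h-\tfrac38T(t^{-i}f),\ \om^i\eta_i(x)\big),
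\end{equation}
where
\[
\eta_i(x):=T(\om^{-i}k)-h_0-\tfrac38T(t^{-i}f)_0\in\FF[Q].
\]
If $x\in N$, then $a_ix-\frac12x=D_ix+(0,0,\dl(a_i,x))$.

For $0\neq b\in\FF[Q]$, let $b^\flat:=b/\gcd(b,t^6-1)$, computed in $R_0$, and let
\[
P_b:=\{(f,h,k)\in P: f,h\in b^\flat R,\ k\in bK[Q]\}.
\]

\begin{lemma}\label{trace}
Let $0\neq b\in\FF[Q]$.
\begin{enumerate}
\item An element $f\in R$ lies in $b^\flat R$ if and only if $T(t^{-i}f)_0\in b\FF[Q]$ for all $i\in\Z$.
\item $P_b$ is an ideal of $(P,*)$.
\item $J\subseteq P_Q\subseteq N$, and $\dl(x,y)=0$ for all $x\in P_Q$ and $y\in\hatH$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $b^\flat R$ is graded and stable under the involution. Up to units, $Q=(t^3-1)^2$ and $Q-4=(t^3+1)^2$, so $t^3\pm1$ has even multiplicity in every non-zero element of $\FF[Q]$. Hence $b^\flat R\cap\FF[Q]=b\FF[Q]$. This gives the second part and the forward direction of the first.

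For the converse, apply the identity
\begin{equation}\label{different}
(t^3-t^{-3})p=T(t^3p)-t^{-3}T(p)
\end{equation}
to $p=t^{-r}f_r$. It shows that $b\mid(t^6-1)f_r$, and so $b^\flat\mid f_r$, for each $r$.

The inclusions in the last part hold as $Q^\flat R=(t^3-1)R$. For $x\in P_Q$, the second part and \eqref{product} give $(0,0,\dl(x,y))\in\hatH$. This forces the constant $\dl(x,y)$ to be zero.
\end{proof}

\section{Ideals of the Highwater algebra}\label{sec:H}

It costs nothing to work more generally. Let $B$ be a unital commutative associative $\FF$-algebra with an involution. Let $\epsilon\colon B\to\FF$ be a unital homomorphism such that $\epsilon(\bar f)=\epsilon(f)$, and let $\fm=\fm^+\oplus B^-$ be its kernel. The first two entries of the formula for $*$ define a product on $B\oplus B^+$. For $h\in B^+$ and $f\in B^-$, put
\[
u(h):=(h,\tfrac12h),\qquad v(h):=(h,-\tfrac32h),\qquad w(f):=(f,0).
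\]
These generalise the eigenvectors $u_i,v_i,w_i$ of \cite{FMS}. Directly from the definition,
\begin{equation}\label{table}
\begin{aligned}
u(h)*u(h')&=-u(hh'),& u(h)*w(f)&=-\tfrac12w(hf),\\
u(h)*v(h')&=v(hh'),& v(h)*w(f)&=\tfrac32w(hf),\\
v(h)*v(h')&=3u(hh'),\quad& w(f)*w(f')&=\tfrac38\big(u(ff')-v(ff')\big).
\end{aligned}
\end{equation}
Let $a:=u(1)$ and $\lm(f,h):=\epsilon(f)$. We define $\cH(B)$ to be the space
\[
\{(f,h):\epsilon(f)=2\epsilon(h)\}=\FF a\oplus u(\fm^+)\oplus v(\fm^+)\oplus w(B^-)
\]
with the product $xy:=\lm(x)y+\lm(y)x+x*y$. By \eqref{table}, this is an algebra and $\lm$ is a homomorphism. By Proposition \ref{model}, $\cH=\cH(R)$, where $\epsilon(f)=f(1)$.

\begin{proposition}\label{HB}
The element $a$ is a primitive axis of Monster type $(2,\frac12)$ in $\cH(B)$. The ideals of $\cH(B)$ contained in $\ker\lm$ are precisely the spaces $u(U)\oplus v(V)\oplus w(W)$, where $U,V\subseteq\fm^+$ and $W\subseteq B^-$ are subspaces such that
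\begin{equation}\label{UVW}
\fm(U+V+W)\subseteq(U\cap V)+W.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{table}, the four summands of $\cH(B)$ are the eigenspaces of $\ad_a$ for $1,0,2,\frac12$, and the fusion law holds. So the $\ad_a$-invariant subspaces of $\ker\lm$ are the spaces $u(U)\oplus v(V)\oplus w(W)$. Such a space is closed under multiplication by $u(\fm^+)$ and $v(\fm^+)$ exactly when $\fm^+(U+V)\subseteq U\cap V$ and $\fm^+W\subseteq W$. It is closed under multiplication by $w(B^-)$ exactly when $B^-(U+V)\subseteq W$ and $B^-W\subseteq U\cap V$. Together, these four conditions are \eqref{UVW}.
\end{proof}

Now take $B=R$. The non-zero ideals of $R$ which lie in $(t-1)R$ and are stable under the involution are the ideals $mR$, with $m$ of ideal type. Define
\[
L(m)=L(m,\circ):=\{(f,h)\in R\oplus R^+: f,h\in mR\}.
\]
If $\nu(m)$ is odd and at least $3$, put $\fb:=\frac m{t-1}R$ and define
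\[
L(m,u):=L(m)+u(\fb^+),\qquad L(m,v):=L(m)+v(\fb^+).
\]
In this notation we allow $m$ to be replaced by any other generator of $mR$.

\begin{theorem}\label{idealsH}
Every non-zero proper ideal of $\cH$ equals exactly one of the spaces $L(m,\kappa)$, and each of these is an ideal. Moreover:
\begin{enumerate}
\item $L(m)$ has codimension $\frac12(3\deg m+o(m))-1$ in $\cH$, and codimension $1$ in $L(m,u)$ and $L(m,v)$.
\item $L(m,\kappa)\subseteq L(m',\kappa')$ if and only if $m'\mid m$ and either $\nu(m)>\nu(m')$ or $\kappa\in\{\circ,\kappa'\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma \ref{radical} and Proposition \ref{HB}. Put $\fa:=(U\cap V)+W$ and $\fb:=U+V+W$. Condition \eqref{UVW} says that these are ideals of $R$ with $(t-1)\fb\subseteq\fa\subseteq\fb$. So, for a non-zero ideal, $\fa=mR$ with $m$ of ideal type. If $\fa=\fb$, then $U=V$ and the ideal is $L(m)$.

Otherwise, $\fb=\frac m{t-1}R$, and this lies in $\fm$ exactly when $\nu(m)\geq2$. The involution acts on the line $\fb/\fa$ as $(-1)^{\nu(m)-1}$. So the requirement $\fa^-=\fb^-$ holds exactly when $\nu(m)$ is odd. In that case $\{U,V\}=\{\fa^+,\fb^+\}$, and the two choices give $L(m,u)$ and $L(m,v)$.

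For the first item, let $B=R/mR$, so that $L(m)$ has codimension $\dim B+\dim B^+-1$. Over $\overline\FF$, the involution interchanges the local factors of $B$ at $\xi$ and $\xi^{-1}$, for $\xi\neq\pm1$. On the successive layers of the local factor at $\pm1$, it acts as $1,-1,1,\dots$. Hence $\dim B^+-\dim B^-=o(m)$, as required.

An inclusion between two ideals means that $U\subseteq U'$, $V\subseteq V'$ and $W\subseteq W'$, and so it implies $m'\mid m$. Assume that $m'\mid m$. If $\nu(m)>\nu(m')$ or $\kappa=\circ$, then $\fb\subseteq\fa'$ and the inclusion holds. Otherwise $\fb^+\not\subseteq\fa'$, and the inclusion holds just when $\kappa=\kappa'$.
\end{proof}

\section{Ideals of the cover}\label{sec:cover}

For $d\in\FF[Q]$, let $J_d:=dJ$. For an admissible triple, define
\[
I(m,\kappa,d):=\big\{(f,h,k)\in P:(f,h)\in L(m,\kappa),\ \ k\equiv-(f/d)(\om)\,d \pmod{Qd}\big\}.
\]
Here $e\mid f$, so the rational function $f/d$ has denominator dividing $t^3+1$ and can be evaluated at $\om$. The aim of this section is the following precise form of Theorem~\ref{main}.

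\begin{theorem}\label{idealscover}
The proper ideals of $\hatH$ are the $J_d$, with $d$ monic or zero, and the $I(m,\kappa,d)$, with $(m,\kappa,d)$ admissible. We have
\[
\pi(I(m,\kappa,d))=L(m,\kappa),\qquad I(m,\kappa,d)\cap J=J_d.
\]
Furthermore, $I(m,\kappa,d)\subseteq I(m',\kappa',d')$ if and only if $L(m,\kappa)\subseteq L(m',\kappa')$ and $d'\mid d$.
\end{theorem}

Our strategy is to show that there is a largest ideal meeting $J$ in $J_d$, and to compute it. We start by recovering \cite[Theorem 1.8]{FMM} in our coordinates.

\begin{lemma}\label{inJ}
The ideals of $\hatH$ contained in $J$ are the $J_d$, with $d$ monic or zero.
\end{lemma}
\begin{proof}
For $x=(f,h,k)\in\hatH$ and $l\in QK[Q]$, we have
\begin{equation}\label{onJ}
x\cdot(0,0,l)=\big(0,0,(\lm(x)+h_0)l-\overline{kl}\big).
\end{equation}
So each $J_d$ is an ideal. Taking $x=a_0,a_1,s_3$, we see that an ideal inside $J$ is stable under the involution and under multiplication by $\om$ and $Q$. It is therefore an ideal of $K[Q]$ which is generated by its intersection with $\FF[Q]$.
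\end{proof}

For monic $d\neq1$, we have $(Qd)^\flat R=(t^3-1)eR$. Define
\[
M_d:=\begin{cases}P_{Qd}&\text{if }\ch(\FF)\neq5,\\ P_{Qd}+(d\hatH\cap N)&\text{if }\ch(\FF)=5.\end{cases}
\]

\begin{lemma}\label{Md}
The space $M_d$ is an ideal of $\hatH$, with $M_d\cap J=J_d$ and
\[
\pi(M_d)=\begin{cases}L((t^3-1)e)&\text{if }\ch(\FF)\neq5,\\
L((t-1)e)&\text{if }\ch(\FF)=5\text{ and }d[0]\neq0,\\
L((t-1)e,u)&\text{if }\ch(\FF)=5\text{ and }d[0]=0.\end{cases}
\]
\end{lemma}
\begin{proof}
By Lemma \ref{trace}, $P_{Qd}$ is an ideal of $\hatH$. It meets $J$ in $J_d$ and has image $L((t^3-1)e)$. So let $\ch(\FF)=5$. Then $\dl=0$, so $\hatH$ is closed under $*$. Since $*$ is $\FF[Q]$-bilinear, \eqref{product} shows that $d\hatH\cap N$ is an ideal.

Suppose that $p+dx\in J$, where $p\in P_{Qd}$ and $x=(f,h,k)\in\hatH$. Then $(t^3-1)e\mid df$, whence $t^3-1\mid f$. So $k[0]=-f(\om)=0$ and $p+dx\in J_d$.

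Finally, $P_{Qd}+dN$ has image $L((t^3-1)e)+L((t-1)d)=L((t-1)e)$. If $d[0]\neq0$, then $d\hatH\cap N=dN$. If $d[0]=0$, then $d\hatH\cap N=dN+\FF da_0$, and $\pi(da_0)=u(d)$.
\end{proof}

\begin{proposition}\label{largest}
Let $d\neq1$ be monic. Every ideal $I$ of $\hatH$ with $I\cap J\subseteq J_d$ is contained in $M_d$.
\end{proposition}
\begin{proof}
The ideal $I$ is proper, so $I\subseteq N$. We claim that every $x=(f,h,k)\in I$ has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item If $f=0$, then $k\in QdK[Q]$.
\item $k\in dK[Q]$ and $h_0\in d\FF[Q]$.
\end{enumerate}
Indeed, if $f=0$, then $x^{\theta_2}-x=(0,0,(\om^2-1)k)$ lies in $I\cap J$, giving (i). Taking $l=Q$ and $l=\om Q$ in \eqref{onJ} shows that $d$ divides both $h_0-\bar k$ and $h_0-\om\bar k$, giving (ii).

\medskip\noindent\emph{Case $1$: $\ch(\FF)\neq5$.} The element $(0,c_2,0)x+2x-x^{\theta_2}-x^{\theta_{-2}}$ of $I$ has first entry $0$, and its last entry is $5k$ plus a constant. Since the element lies in $\hatH$, this last entry is $5(k-k[0])$. By (i), $Qd$ divides $k-k[0]$. By (ii), $d$ then divides the constant $k[0]$, so $k[0]=0$. Thus $Qd\mid k$ and $f(\om)=0$, for every $x\in I$.

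Now $-h$ is the first entry of $a_0x-\frac12x\in I$, so $h(\om)=0$ too. Hence $I\subseteq P_Q$, and $D_ix\in I$ by Lemma \ref{trace}(3). As $Qd$ divides the last entry of $D_ix$, we get
\begin{equation}\label{cong}
h_0+\tfrac38T(t^{-i}f)_0\equiv0\pmod{Qd}
\end{equation}
for all $i$. Applying this to $D_0x$, with $i=0$, gives $\frac14h_0-\frac38T(f)_0\equiv0$. Adding the case $i=0$ of \eqref{cong}, we obtain $\frac54h_0\equiv0$. So $T(t^{-i}f)_0\equiv0$ for all $i$, and $f\in(Qd)^\flat R$ by Lemma \ref{trace}(1). The same holds for $-h$, the first entry of $D_0x$. Therefore $x\in P_{Qd}$.

\medskip\noindent\emph{Case $2$: $\ch(\FF)=5$.} Here $\frac38=1$, and $I$ is invariant under every $D_i$. By (ii) for $x$ and $D_ix$, we have $d\mid T(t^{-i}f)_0$ for all $i$. So $f\in d^\flat R$, which gives $(t^3-1)f\in eR$. On the other hand, $x^{\theta_6}-x=((t^6-1)f,0,0)$ lies in $I$. Applying (i) to its images under the $D_i$, and using Lemma \ref{trace}(1), we get $(t^6-1)f\in(t^3-1)eR$. That is, $(t^3+1)f\in eR$. Hence $f\in eR$ and, by considering $D_0x$, also $h\in eR$.

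Together with (ii), this shows that $Qx\in P_{Qd}$ and that $(4-Q)x$ is divisible by $d$ in $P$. So
\[
x=dy+\tfrac14Qx,\qquad\text{where } y=(f',h',k'):=\tfrac{4-Q}{4d}\,x\in P.
\]
Since $dy\in N$, it remains to prove that $y\in\hatH$.

For even $i$, the element $(D_ix)^{\theta_{-i}}-D_0x$ of $I$ has first entry $0$ and last entry $\eta_i(x)-\eta_0(x)$. By (i), $Qd$ divides this last entry. It also divides every $\eta_i(Qx)$, because $P_{Qd}$ is invariant under $D_i$. Hence $\eta_i(y)[0]$ takes the same value for all even $i$. Any $p\in R^+$ satisfies $p_0[0]=\frac13(p(1)+2p(\om))=2p(1)-p(\om)$. Putting $\zeta:=k'[0]+f'(\om)\in K$, we find that
\begin{equation}\label{eta0}
\eta_i(y)[0]=T(\om^{-i}\zeta)+f'(1)-2h'(1)+h'(\om).
\end{equation}
The three values $T(\om^{-i}\zeta)$, for $i=0,2,4$, are equal and sum to zero. So they vanish, and $\zeta=0$.

We have shown that $k'[0]=-f'(\om)$, whichever $x\in I$ we start from. Replacing $x$ by $D_0x$ replaces $y$ by $D_0y$, and so $\eta_0(y)[0]=h'(\om)$. Comparing with \eqref{eta0} gives $f'(1)=2h'(1)$. Thus $y\in\hatH$ by Proposition \ref{model}.
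\end{proof}

\begin{proof}[Proof of Theorems $\ref{idealscover}$ and $\ref{main}$]
Put $M_1:=N$. Let $I$ be a proper ideal not contained in $J$. If $I\cap J=0$, then by Proposition \ref{largest}, $\pi(I)$ lies in every $\pi(M_d)$. These have zero intersection, a contradiction. So $I\cap J=J_d$ for some monic $d$, and $J_d\subseteq I\subseteq M_d$. As $M_d\cap J=J_d$, it follows that
\begin{equation}\label{recover}
I=M_d\cap\pi^{-1}(L),\qquad\text{where }L=\pi(I).
\end{equation}
Conversely, if $L\subseteq\pi(M_d)$ is any ideal of $\cH$, then $M_d\cap\pi^{-1}(L)$ is an ideal which has image $L$ and meets $J$ in $J_d$. By Lemma \ref{Md} and Theorem \ref{idealsH}(2), $L(m,\kappa)\subseteq\pi(M_d)$ if and only if $(m,\kappa,d)$ is admissible.

Every element of $P_{Qd}$ and of $d\hatH$ satisfies the congruence in the definition of $I(m,\kappa,d)$. Given $(f,h)$, this congruence determines $(f,h,k)$ modulo $J_d$. So, for $L=L(m,\kappa)$, the ideal \eqref{recover} is $I(m,\kappa,d)$. Its codimension is $\dim\cH/L+\dim J/J_d$, and $\dim J/J_d=2\deg_Qd$.

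The conditions for an inclusion are clearly necessary. They are sufficient by \eqref{recover}, since $d'\mid d$ implies $I(m,\kappa,d)\subseteq M_{d'}$.
\end{proof}

In particular, an ideal $I$ is determined by $\pi(I)$ and $I\cap J$. Each $L(m,\kappa)$ and each $J_d$ is invariant under $\theta_1$, so we recover the fact that all ideals are $D_\infty$-invariant \cite[Theorem 1.4]{FMM}.

As examples, the algebras $\widehat S(2)^\circ$, $\mathrm{IY}_5(2,\frac12)$ and, in characteristic $5$, $6\mathrm A(2,\frac12)$ have the triples
\[
((t-1)^3,v,1),\qquad((t-1)^5,v,1),\qquad((t-1)(t^3+1),\circ,Q-4).
\]
Indeed, these ideals contain the generators found in \cite[Section 11]{FMM} and have the correct codimensions $3$, $6$ and $8$. The last triple is admissible only in characteristic $5$.

\section{Isomorphisms between quotients}\label{sec:iso}

We prove Theorem \ref{iso} through three lemmas. Let $I=I(m,\kappa,d)$ and $A=\hatH/I$. Primes denote the corresponding objects for a second triple. By the choice of the rigid roots, $(m_\rg,\kappa,d_\rg)$ is admissible. Its ideal $I_\rg$ contains $I$.

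Put $B:=R/gR$, $C:=R/bR$ and $\Lambda:=C_0^+=\FF[Q]/b\FF[Q]$, and let $Z:=K\otimes\Lambda$. Since $b^\flat=b$ and $b\mid g$, the elements of $P_b$ whose first two entries lie in $gR$ form an ideal of $(P,*)$. The quotient is an algebra
\[
\Gamma=B\oplus B^+\oplus Z
\]
in which $Z$ is an ideal. Its product is given by the formula for $*$, with homogeneous components taken in $C$. Let $\psi\colon\hatH\to\Gamma$ be the restriction of the quotient map.

\begin{lemma}\label{split}
The map $\psi$ induces an algebra isomorphism $I_\rg/I\to\Gamma$ which takes the image of $I_\rg\cap J$ onto $Z$. If conditions $(1)$ and $(2)$ of Theorem $\ref{iso}$ hold, then $A\cong A'$.
\end{lemma}
\begin{proof}
By the definition of $I(m,\kappa,d)$, we have $I\subseteq I_\rg\cap\ker\psi$. Conversely, let $x\in I_\rg\cap\ker\psi$. As $g$ is prime to $m_\rg$, we have $\pi(x)\in L(m,\kappa)$. After subtracting an element of $I$, we may assume that $x\in J$, and then $x\in J_{d_\rg}\cap J_b=J_d\subseteq I$. So $x+I\mapsto(x+I_\rg,\psi(x))$ is an injective linear map
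\[
A\to\hatH/I_\rg\oplus\Gamma.
\]
It is bijective by the dimension formula in Theorem \ref{main}, since $\dim\Gamma=\frac32\deg g+2\deg_Qb$. By \eqref{product},
\[
\psi(xy)=\lm(x)\psi(y)+\lm(y)\psi(x)+\psi(x)*\psi(y)+(0,0,\dl(x,y)\otimes1).
\]
The last term vanishes if $\ch(\FF)=5$ or $b=1$. Otherwise $t^3-1\mid m_\rg$, so $I_\rg\subseteq P_Q$. In all cases, therefore, the last term depends only on $x$ and $y$ modulo $I_\rg$. This gives the first claim, where $\psi(J_{d_\rg})=Z$ because $Qd_\rg$ is prime to $b$.

Under conditions (1) and (2), we have $I_\rg=I'_\rg$, and the given isomorphism $B\to B'$ induces an isomorphism $\Gamma\to\Gamma'$ which is the identity on $K\otimes1$. Its direct sum with the identity of $\hatH/I_\rg$ is an isomorphism $A\to A'$.
\end{proof}

For the converse, we first show that the rigid part can be read off from the abstract algebra. A \emph{chief factor} of $A$ is a quotient of two consecutive ideals, regarded as a simple module for the multiplications by $A$.

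\begin{lemma}\label{rigid}
Let $\phi\colon A\to A'$ be an isomorphism. Then condition $(1)$ of Theorem~$\ref{iso}$ holds, and $\phi$ maps $I_\rg/I$ onto $I'_\rg/I'$ and $(J+I)/I$ onto $(J+I')/I'$.
\end{lemma}
\begin{proof}
Extending the field does not change the triples, so we may assume that $\FF$ is algebraically closed. Put $X:=N/I$ and $Y:=(J+I)/I\cong J/J_d$. By Lemma \ref{radical}, $\phi(X)=X'$.

\medskip\noindent\emph{Step $1$: blocks.} Multiplication by $\cH$ on $X/Y=L(t-1)/L(m,\kappa)$ is $R^+$-linear. So the generalised eigenspaces $X_\mu$ of $q$ are ideals of $A/Y$, which we call \emph{blocks}. Every ideal inside $X/Y$ is an $R^+$-submodule, and so is the sum of its intersections with the blocks. Theorem \ref{idealsH} gives the following description.
\begin{itemize}
\item $X_0\cong L(t-1)/L((t-1)^{\nu(m)},\kappa)$. Its chief factors have dimension $1$, and each element of $X$ acts nilpotently on it.
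\item $X_4\cong L(t-1)/L((t-1)(t+1)^n)$, where $n$ is the multiplicity of $t+1$ in $m$. From the top, its chief factors have dimensions $2,1,2,1,\dots$. They are annihilated by $L(t^2-1)$, which has codimension $2$ in $L(t-1)$.
\item For $\mu\neq0,4$, $X_\mu\cong L(t-1)/L((t-1)(q-\mu)^n)$, where $n$ is the multiplicity of $q-\mu$ in $m$. Its chief factors have dimension $3$.
\end{itemize}
Each non-zero block has a unique maximal subideal. So the non-zero blocks are the maximal members among the ideals in $X/Y$ with this property. In the same way, $Y$ is the direct sum of the generalised eigenspaces $Y_\rho$ of $Q$. The ideals in $Y_\rho$ form a chain, whose length is the multiplicity of $Q-\rho$ in $d$.

\medskip\noindent\emph{Step $2$: $\phi(Y)=Y'$.} By \eqref{onJ}, a chief factor in $Y_\rho$ is a copy of $K$ on which $(f,h,k)\in N$ acts by
\begin{equation}\label{action}
l\mapsto h_0[\rho]\,l-\overline{k[\rho]\,l}.
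\end{equation}
The elements $s_1$ and $a_i-a_j$ show that $(h_0[\rho],k[\rho])$ takes every value in $\FF\oplus K$. So this chief factor has dimension $2$ and its annihilator has codimension $3$ in $X$. By Step 1, no chief factor of $A/Y$ has both these properties. Hence $Y$ is the largest ideal all of whose chief factors have them, and $\phi(Y)=Y'$.

It follows that $\phi$ matches the non-zero blocks of $A$ with those of $A'$, and the non-zero $Y_\rho$ with the non-zero $Y'_{\rho'}$.

\medskip\noindent\emph{Step $3$: the roots $\pm1$.} The dimension of the top chief factor shows that $\phi(X_0)=X'_0$ and $\phi(X_4)=X'_4$. So $-1$ has the same multiplicity in $m$ and $m'$. If $\nu(m)=2n$, then $\dim X_0=3n-2$. If $\nu(m)=2n+1$, then $\dim X_0$ is $3n$ for $\kappa=\circ$ and $3n-1$ otherwise. Hence $\nu(m)=\nu(m')$, and we need only distinguish $u$ from $v$. The trace of $\ad_x$ on $X_0$ is the same for all $x$ with $\lm(x)=1$. Taking $x=a_0$, it is $\frac52n$ for $\kappa=u$ and $\frac52n-2$ for $\kappa=v$. Thus $\kappa=\kappa'$.

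\medskip\noindent\emph{Step $4$: the other rigid roots.} Let $d[\rho]=0$. The trace of \eqref{action} defines a linear form on $X/Y$, namely
\[
(f,h)\mapsto2h_0[\rho]=\tfrac23\big(h(\xi)+h(\zeta\xi)+h(\zeta^2\xi)\big),
\]
where $\xi$ is a root of $Q-\rho$ and $\zeta\in\FF$ is a primitive cube root of unity. Say that $X_\mu$ is \emph{linked} to $\rho$ if this form is non-zero on $X_\mu$. This relation is preserved by $\phi$.

Each $\zeta^j\xi$ is a root of $m$. If $q$ takes the value $\mu$ there, then the form $(f,h)\mapsto h(\zeta^j\xi)$ on $X/Y$ vanishes on all blocks except $X_\mu$, and it is non-zero if and only if $\mu\neq0$. The three values of $q$ are $0,3,3$ for $\rho=0$, and $4,1,1$ for $\rho=4$. For other $\rho$, they are distinct and different from $0,1,3,4$. So $X_3$ is the only block linked to $0$, the blocks linked to $4$ are $X_1$ and $X_4$, and three blocks are linked to any other root of $d$.

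Consequently $\phi(Y_0)=Y'_0$ and $\phi(Y_4)=Y'_4$, so $d_\rg=d'_\rg$. Moreover, $\phi(X_3)=X'_3$ if $d[0]=0$, and $\phi(X_1)=X'_1$ if $d[4]=0$.

There remains the case where $\ch(\FF)\neq5$, $d\neq1$ and $d[0]\neq0$. Choose $\rho$ with $d[\rho]=0$. By Proposition \ref{largest}, $M_{Q-\rho}/I$ is the largest ideal of $A$ not containing $Y_\rho$. By Lemma \ref{Md}, its image in $X/Y$ contains every block except $X_3$ and those linked to $\rho$. As $X_3$ is not linked to $\rho$, this characterises $X_3$, and again $\phi(X_3)=X'_3$.

\medskip
Thus the two triples have the same rigid roots, and $\phi$ preserves each of the corresponding blocks. Comparing dimensions gives $m_\rg=m'_\rg$. Finally, the image of $I_\rg/I$ in $X/Y$ is the sum of the other blocks, and its intersection with $Y$ is the sum of the $Y_\rho$ with $\rho\neq0,4$. By Theorem \ref{idealscover}, no other ideal has these two properties. So $\phi(I_\rg/I)=I'_\rg/I'$.
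\end{proof}

We now return to an arbitrary field and recover the associative algebras from $\Gamma$.

\begin{lemma}\label{free}
If there is an isomorphism $\phi\colon\Gamma\to\Gamma'$ with $\phi(Z)=Z'$, then condition $(2)$ of Theorem $\ref{iso}$ holds.
\end{lemma}
\begin{proof}
Note that $t-t^{-1}$ is a unit in $B$, and $t^3-t^{-3}$ is a unit in $C$.

\medskip\noindent\emph{Step $1$: the algebra $B$.} We claim that $(0,1)$ is the only idempotent $x=(f,h)$ of $\Gamma/Z=B\oplus B^+$ with $\ad_x^2=1$. The first entry of $x*(x*(f',0))$ is $(h^2+\frac38f\bar f)f'+\frac38f^2\overline{f'}$. Taking $f'=1$ and $f'=t-t^{-1}$ gives $f^2=0$ and $h^2+\frac38f\bar f=1$. Idempotency gives $h^2-\frac34f\bar f=h$ and $(1+2h)f=0$. So $h-1$ is nilpotent, $1+2h$ is a unit, $f=0$ and $h=1$, as claimed.

The eigenspaces of $(0,1)$ are $B$ and $B^+$. Hence $\phi$ induces a map $(f,h)\mapsto(\gamma(f),\al(h))$, where $\al\colon B^+\to B'^+$ is an algebra isomorphism and
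\[
\gamma(hf)=\al(h)\gamma(f),\qquad T\big(\gamma(f)\overline{\gamma(f')}\big)=\al\big(T(f\overline{f'})\big).
\]
Then $y:=\gamma(1)$ satisfies $y\bar y=1$, and $\al(f):=\bar y\gamma(f)$ extends $\al$ to a linear bijection $B\to B'$. This extension commutes with $T$, and hence with the involution. It also commutes with $f\mapsto f\bar f$. Since $f^2=T(f)f-f\bar f$, it preserves squares, and so it is an algebra isomorphism. If $b=1$, we are done.

\medskip\noindent\emph{Step $2$: the ideal $Z$.} The product on $Z$ is $k*l=-\overline{kl}$. A linear map on $Z$ commutes with all its adjoint maps if and only if it commutes with the involution and with all ordinary multiplications. These maps are the multiplications by elements of $\Lambda$. So there is an algebra isomorphism $\chi\colon\Lambda\to\Lambda'$ with $\phi(ck)=\chi(c)\phi(k)$ for $c\in\Lambda$ and $k\in Z$.

An element $(f,h,k)$ of $\Gamma$ acts on $Z$ as an element of $\Lambda$ if and only if $k=0$. Therefore $\phi(f,h,k)=(\gamma(f),\al(h),\phi(k))$. Comparing the last entries of products, we obtain
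\begin{equation}\label{compat}
\chi(h_0)=\al(h)_0,\qquad \phi(\bt(f,f'))=\bt(\gamma(f),\gamma(f')).
\end{equation}

Let $\iota_j$ be the primitive idempotents of $\Lambda$, and put $\iota'_j:=\chi(\iota_j)$. An element $-\xi-\eta(\om-\bar\om)$, with $\xi,\eta$ in the local ring $\iota_j\Lambda$, is a $*$-idempotent if and only if $\xi=\xi^2-3\eta^2$ and $(1+2\xi)\eta=0$. If $1+2\xi$ is a unit, then $\eta=0$ and $\xi\in\{0,1\}$. If not, the first equation shows that $\eta$ is a unit, so $\xi=-\frac12$ and $\eta=\pm\frac12$. Thus the non-zero $*$-idempotents in $\iota_jZ$ are the three elements $-\iota_j\om^r$. Hence
\[
\phi(\iota_j\om^r)=\iota'_j\om^{\sigma_j(r)}
\]
for some permutation $\sigma_j$ of $\Z_3$.

\medskip\noindent\emph{Step $3$: the grading.} The values $\bt_r(f,f')\in\Lambda$ are determined by $\bt(f,f')$ together with their sum, which is $T(f\overline{f'})_0$. So \eqref{compat} gives
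\[
\chi\big(\iota_j\bt_r(f,f')\big)=\iota'_j\,\bt_{\sigma_j(r)}(\gamma(f),\gamma(f')).
\]
By \eqref{different}, the radical of the form $\iota_j\bt_r$ on $B$ consists of those $f$ for which $\iota_jf_r=0$ in $C$. It follows that $\gamma$ induces a bijection $C\to C'$ which maps $\iota_jC_r$ onto $\iota'_jC'_{\sigma_j(r)}$.

In particular, the element $\iota'_jy=\gamma(\iota_j)$ of $C'$ is homogeneous of degree $\sigma_j(0)$. Every permutation of $\Z_3$ has the form $r\mapsto\pm r+c$. So $\al=\bar y\gamma$ maps $\iota_jC_r$ onto $\iota'_jC'_{\pm r}$, with a sign depending only on $j$. Take the sum of those $\iota'_j$ for which the sign is negative, and lift it to an idempotent $\iota$ of the finite-dimensional algebra $B'^+$. Following $\al$ by the automorphism $f\mapsto(1-\iota)f+\iota\bar f$ of $B'$ gives the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{iso}$]
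The first assertion is the combination of Lemmas \ref{split}, \ref{rigid} and \ref{free}.

Suppose now that $\hatH/J_d\cong\hatH/J_{d'}$. By Theorem \ref{idealscover}, $J/J_d$ is the largest ideal of infinite codimension in $\hatH/J_d$, so it is mapped onto $J/J_{d'}$. Comparing dimensions, we may assume that $d,d'\notin\{0,1\}$. Then $M_d/J_d$ is the largest ideal meeting $J/J_d$ trivially, so the induced automorphism of $\cH$ maps $\pi(M_d)$ onto $\pi(M_{d'})$. By \cite[Proposition 2.4]{FMS}, $\Aut(\cH)=D_\infty$, and this group fixes every ideal. So $e_dR=e_{d'}R$ by Lemma \ref{Md}, whence $d=d'$.
\end{proof}

\section{Counting quotients and axial isomorphisms}\label{sec:special}

Suppose first that $\FF$ is algebraically closed. Up to a unit, $g=\prod_\mu(q-\mu)^{n_\mu}$. For each root $\rho$ of $b\in\FF[Q]$, record its multiplicity together with the multiset of the three numbers $n_\mu$ for which $\mu(3-\mu)^2=\rho$. The \emph{shape} of $(m,\kappa,d)$ consists of the multiset of these records and the multiset of the remaining non-zero $n_\mu$.

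\begin{proposition}\label{closed}
Over an algebraically closed field, condition $(2)$ of Theorem $\ref{iso}$ holds if and only if the two triples have the same shape.
\end{proposition}
\begin{proof}
An isomorphism as in (2) matches the local factors of $B^+$ with those of $B'^+$, and the local factors of $\Lambda$ with those of $\Lambda'$. It does so compatibly with the maps $B^+\to C^+\supseteq\Lambda$, and so it preserves the shape.

Conversely, if $\xi$ and $\xi'$ have the same multiplicity in $g$ and $g'$, then $t\mapsto(\xi/\xi')t$ identifies the local factor of $B$ at $\xi$ with that of $B'$ at $\xi'$. Using $t\mapsto(\xi'/\xi)t$ at $\xi^{-1}$ makes this compatible with the involution. This deals with the roots of $g$ which are not roots of $b$.

Now let $\rho$ and $\rho'$ have the same record. The roots of $Q-\rho$ are the six elements $\zeta^j\xi^{\pm1}$, where $\zeta$ is a primitive cube root of unity, and similarly for $\rho'$. Replacing $\xi'$ by $\zeta\xi'$, or by $\xi'^{-1}$, permutes the multiplicities of $\xi',\zeta\xi',\zeta^2\xi'$ in $g'$ by a $3$-cycle, or by a transposition. So we may assume that $\zeta^j\xi$ and $\zeta^j\xi'$ have equal multiplicities for every $j$. The same substitution $t\mapsto(\xi/\xi')t$ then serves at all three roots $\zeta^j\xi$, and it induces a graded isomorphism $R/(t^3-\xi^3)^nR\to R/(t^3-\xi'^3)^nR$ for every $n$. The same holds at the inverse roots, and these maps combine to give (2).
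\end{proof}

\begin{proof}[Proof of Corollary $\ref{count}$]
The dimension bounds the degrees of $m$ and $d$. So it leaves only finitely many shapes and finitely many triples $(m_\rg,\kappa,d_\rg)$.

If $d=1$, a complete set of invariants consists of the pair $(\nu(m),\kappa)$, the multiplicity of $-1$ in $m$, and the partition formed by the $n_\mu$. These can be chosen independently, and $\dim A=1+\dim X_0+\dim X_4+3\sum n_\mu$. By the proof of Lemma \ref{rigid}, the choices for $X_0$ and $X_4$ have generating functions $(1+x+2x^2)/(1-x^3)$ and $(1+x^2)/(1-x^3)$, respectively. The formula follows.
\end{proof}

Let $\FF$ be arbitrary again. By the \emph{axes} of a quotient we now mean the images $\bar a_i$ of the $a_i$. As in \cite{MM}, an \emph{axial isomorphism} is an isomorphism which maps the set of axes onto the set of axes. For $l\in\N$ prime to $3$, the multiplication table shows that
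\[
a_i\mapsto a_{li},\qquad s_j\mapsto s_{lj},\qquad z_{r,j}\mapsto z_{lr,lj}
\]
defines an endomorphism $\Phi_l$ of $\hatH$. In coordinates, it is the substitution $t\mapsto t^l$, $\om\mapsto\om^l$.

\begin{proposition}\label{axial}
Let $I\neq I'$ be proper ideals of $\hatH$. Then $\hatH/I$ and $\hatH/I'$ are axially isomorphic if and only if $\hatH/I'$ has a finite number $n$ of axes and $I=\Phi_l^{-1}(I')$ for some $l\in\N$ prime to $3n$.
\end{proposition}
\begin{proof}
Since ideals are $D_\infty$-invariant, the axes of a quotient are indexed without repetition by $\Z$ or by some $\Z_n$. For the same reason, we may assume that an axial isomorphism $\phi$ maps $\bar a_0$ to $\bar a'_0$ and $\bar a_1$ to $\bar a'_l$, with $l>0$. It respects Miyamoto involutions, and $\tau_i$ interchanges $\bar a_{i-1}$ and $\bar a_{i+1}$. So $\phi(\bar a_i)=\bar a'_{li}$ for all $i$.

If there are infinitely many axes, then $l=1$ and $I=I'$, contrary to our hypothesis. So there are $n$ axes and $l$ is prime to $n$. After adding a multiple of $n$, it is prime to $3n$. The homomorphisms $x\mapsto\phi(x+I)$ and $x\mapsto\Phi_l(x)+I'$ agree on the $a_i$, so they are equal, and their kernel is $I=\Phi_l^{-1}(I')$.

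Conversely, if $l$ is prime to $3n$, then $x\mapsto\Phi_l(x)+I'$ maps the $a_i$ onto the axes of $\hatH/I'$. So it is surjective and induces an axial isomorphism.
\end{proof}

\section{Algebras with more generators}\label{sec:rank}

Let $G$ be an abelian group and let $B$ be its group algebra, with $\bar y=y^{-1}$ and $\epsilon(y)=1$ for $y\in G$. The map $(f,h)\mapsto(yf,h)$ is an automorphism of $\cH(B)$. So, by Proposition \ref{HB}, each $a(y):=(y,\frac12)$ is a primitive axis of Monster type $(2,\frac12)$. We have
\[
a(1)a(y)-\tfrac12\big(a(1)+a(y)\big)=\big(0,\tfrac38(2-y-y^{-1})\big),
\]
and the elements $2-y-y^{-1}$ span $\fm^+$. Hence these axes generate $\cH(B)$. By Lemma \ref{radical}, Proposition \ref{HB} therefore describes all its proper ideals.

\begin{proof}[Proof of Theorem $\ref{rank}$]
Let $G$ be free abelian with basis $y_2,\dots,y_n$ and put $y_1:=1$. The subalgebra $A$ of $\cH(B)$ generated by $a(y_1),\dots,a(y_n)$ is a baric primitive axial algebra of Monster type $(2,\frac12)$. By Lemma \ref{radical}, it is not a sum of proper ideals. It is infinite-dimensional, since $a(y_1)$ and $a(y_2)$ generate $\cH(\FF[y_2,y_2^{-1}])\cong\cH$.

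Define a linear map $\sigma\colon A\to B/\fm^2$ by $\sigma(f,h):=f+\fm^2$. As $2-y-y^{-1}=(1-y)(1-y^{-1})$, we have $\fm^+\subseteq\fm^2$. So $h\equiv\frac12\lm(x)$ modulo $\fm^2$ for every $x=(f,h)\in A$, and hence
\[
\sigma(xx')=\tfrac12\big(\lm(x)\sigma(x')+\lm(x')\sigma(x)\big).
\]
Thus $\sigma(A)$ is spanned by the image of any generating set of $A$. The images of $y_1,\dots,y_n$ are linearly independent in $B/\fm^2$, so every generating set has at least $n$ elements.
\end{proof}

\end{document}
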